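\documentclass[11pt]{article}
\usepackage[letterpaper, margin=1in]{geometry}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{paralist}
\usepackage{hyperref}

\title{Exact conditions for structural convergence\\ under gadget construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem{fact}{Fact}

\DeclareMathOperator\FO{FO}
\DeclareMathOperator\Int{Int}
\DeclareMathOperator\Sk{Sk}
\newcommand{\N}{\mathbb{N}}
\newcommand{\FOloc}[1]{\FO_{#1}^{\textnormal{loc}}}
\newcommand{\stonepar}[2]{\langle #1, #2 \rangle}
\newcommand{\str}[1]{\mathbf{#1}}
\newcommand{\strseq}[1]{{\boldsymbol{\mathsf{#1}}}}
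\newcommand{\tpl}[1]{{\bm{#1}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mk}{\circledast}

\begin{document}
\maketitle

\begin{abstract}
Hartman, Hons and Ne\v{s}et\v{r}il found several sufficient conditions under which gadget construction produces a first-order convergent sequence, and asked for a description of all the cases.
We give a condition that is necessary and sufficient once the vertices of the base structure are marked in the result.
It applies to elementary, local and full convergence, and assumes nothing about the base structures.
A convergent sequence of gadgets enters the condition only through finitely many parameters.
Without the mark, the condition remains sufficient, but we show that it is not necessary in general.
We prove that it is still necessary for subdivisions of arbitrary graphs and, for a wide class of gadgets, for base structures that are dense at every vertex.
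We also determine which gadgets preserve convergence whenever the proportion of internal vertices converges.
Finally, we answer in the negative a question of the same authors on fragmented structures.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:intro}

Structural convergence, introduced by Ne\v{s}et\v{r}il and Ossona de Mendez~\cite{unified}, compares large structures by the probabilities with which random tuples satisfy first-order formulas.
To build convergent sequences, one needs to know how these probabilities behave under the standard operations on structures.
One such operation is gadget construction $\str{A}*\str{G}$, which substitutes a copy of a gadget $\str{G}$ for every $R$-edge of a base structure $\str{A}$.

Its effect on convergence was studied by Hartman, Hons and Ne\v{s}et\v{r}il~\cite{hhn}.
They proved that elementary convergence is always preserved and that local convergence is not.
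Their general positive result~\cite[Theorem~5.1]{hhn} derives local convergence from the convergence of the statistics of random $R$-edges.
It covers dense $R$-edges and, with the help of~\cite{roots}, boundedly many $R$-edges.
They gave further sufficient conditions for gadgets with negligible or distant roots~\cite[Theorem~5.12 and Corollary~5.14]{hhn}.
Their partial converses~\cite[Section~6]{hhn} require convergence in a richer language, which marks the vertices of $\str{A}$, keeps the $R$-edges, and links the copies of the gadget to the edges that they replace.
They asked for a good description of the sequences for which the result is local convergent and the proportion of the vertices of $\str{A}$ in it converges.

We give an exact description for the structure $\str{A}\mk\str{G}$, which is $\str{A}*\str{G}$ with a single unary mark on the vertices of $\str{A}$.
For arbitrary sequences of base structures and gadgets, convergence of the result is equivalent to convergence of an explicit weighted structure on the vertices of the base (Theorem~\ref{thm:split} and Lemma~\ref{lem:linear}).
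If the gadgets converge, this reduces to our main result, Theorem~\ref{thm:main}.
The gadgets select finitely many linear combinations of the degrees and codegrees of the relation $R$.
Some of them serve as labels and some as sampling measures, and nothing else about the arrangement of the $R$-edges matters.
The equivalence holds separately for each number of free variables (Theorem~\ref{thm:graded}).
As a sufficient condition for the unmarked structures, it strictly extends those of~\cite{hhn} (Example~\ref{ex:strict}).

We then ask whether the mark is needed for the converse.
In general it is, and any criterion for the unmarked structures must depend on the entire one-variable limit of the gadgets (Theorem~\ref{thm:obstacle}).
Nevertheless, we obtain three characterizations with no added symbol.
They concern base structures that are dense at every vertex (Theorem~\ref{thm:dense}), gadgets that work for all base structures (Theorem~\ref{thm:universal}), and subdivisions of arbitrary graphs (Theorem~\ref{thm:subdivision}).
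The other question of~\cite{hhn}, whether a convergent sequence of fragmented structures always comes from a convergent sequence of base structures, has a negative answer (Theorem~\ref{thm:fragment}).

The proof of Theorem~\ref{thm:split} adapts two known arguments to structures cut along a marked set.
One is the counting of scattered sets from the proof of Gaifman's theorem~\cite{gaifman}.
The other is the reduction of local formulas to connected ones by inclusion--exclusion, used in~\cite{clustering} and~\cite{grohe_schweikardt}.
Theorem~\ref{thm:fragment} is based on Gurevich's example in order-invariant logic, see~\cite{libkin,schweikardt}.

\paragraph*{Organization}
Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:split} treats general structures cut along a marked set, and Section~\ref{sec:char} derives the characterization for gadget construction.
The role of the mark is examined in Section~\ref{sec:mark}, and Section~\ref{sec:app} gives two applications.
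Section~\ref{sec:fragment} deals with fragmentation.
We close with an open problem.

\section{Preliminaries}\label{sec:prelim}

Our notation mostly follows~\cite{hhn}.
In particular, $\N_0=\N\cup\{0\}$, $[n]=\{1,\dots,n\}$ and $[n]_0=[n]\cup\{0\}$.
We fix a finite relational language $L$ whose symbols have positive arity.
Structures are finite, $|\str{A}|$ is the number of vertices of $\str{A}$, and $\strseq{A}$ is the sequence $(\str{A}_n)_{n\in\N}$.
Tuples in relations are called edges, and distances refer to the Gaifman graph.
We write $\oplus$ for disjoint union and $\str{A}-Z$ for the substructure induced by the complement of $Z$.

\subsection{Gadget construction}

Fix a symbol $R\notin L$ of arity $r\geq1$.
A \emph{base structure} $\str{A}$ is a non-empty $(L\cup\{R\})$-structure.
A \emph{gadget} $\str{G}$ is an $L$-structure with $r$ distinct \emph{roots}, named by constants $z_1,\dots,z_r$.
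To form $\str{A}*\str{G}$, add to $\str{A}$ a copy of $\str{G}$ for each $\tpl{e}\in R^{\str{A}}$, identify its $i$-th root with $e_i$ for all $i$, and forget $R$.
We allow $R$-edges with repeated entries.
The vertices of $\str{A}$ are \emph{internal} and the others are \emph{external}.
We denote by $\str{A}\mk\str{G}$ the structure $\str{A}*\str{G}$ with the internal vertices marked by a new unary symbol $\Int$.
Throughout the paper,
\[
 m=|R^{\str{A}}|,\qquad g=|\str{G}|-r,\qquad c=\frac{|\str{A}|}{|\str{A}*\str{G}|}=\frac{|\str{A}|}{|\str{A}|+mg}.
\]
For sequences we write $m_n,g_n,c_n$, and then $c$ stands for $\lim c_n$.

\subsection{Structural convergence}

Let $\FO_p$ be the set of formulas with free variables among $x_1,\dots,x_p$.
The \emph{Stone pairing} $\stonepar{\phi}{\str{B}}$ is the probability that a uniformly random tuple satisfies $\phi$ in $\str{B}$; for a sentence it is the truth value.
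A sequence $\strseq{B}$ is \emph{$X$-convergent} if $\stonepar{\phi}{\str{B}_n}$ converges for all $\phi\in X$.

A formula is \emph{local} if its truth is determined by a neighborhood of fixed radius of its free variables.
Thus a local sentence is constantly true or constantly false.
The local formulas in $\FO_p$ form the set $\FOloc{p}$.
If the neighborhoods of the constants may be used too, the formula is \emph{constant-local}.
Convergence for all sentences, all local formulas, and all constant-local formulas is called \emph{elementary}, \emph{local}, and \emph{constant-local}, respectively.

We also use auxiliary structures, which may be empty and may have countably many relations, including nullary ones (truth values).
A formula about them is \emph{local} if it contains no nullary symbol and is local in some finite sublanguage.
A \emph{weight} of arity $s\geq 0$ on such a structure $\str{T}$ is a function $\mu:V(\str{T})^s\to\mathbb{R}$, and its norm is $\|\mu\|=\sum_{\tpl{a}}|\mu(\tpl{a})|$.
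For $q\geq0$ weights and a formula $\alpha$ with matching blocks of free variables, put
\[
 \langle\alpha;\mu_1,\dots,\mu_q\rangle_{\str{T}}
 =\sum_{\str{T}\models\alpha(\tpl{a}_1,\dots,\tpl{a}_q)}\mu_1(\tpl{a}_1)\cdots\mu_q(\tpl{a}_q).
\]
This expression is multilinear and its absolute value is at most $\prod_i\|\mu_i\|$.
Hence changing weights of bounded norm by $o(1)$ in norm changes it by $o(1)$.

\subsection{Locality and composition}

We need two classical results.

\begin{fact}[Gaifman~\cite{gaifman}]\label{fact:gaifman}
Every formula of a finite relational language is equivalent to a boolean combination of local formulas and \emph{basic local sentences}.
The latter assert that there are $t$ vertices at pairwise distances greater than $2\ell$, each satisfying a given formula that is local with radius $\ell$.
\end{fact}

A basic local sentence that holds in $\str{B}$ also holds in every $\str{B}\oplus\str{U}$.
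The second fact is a form of the Feferman--Vaught theorem, see~\cite{makowsky}.
It follows by playing Ehrenfeucht--Fra\"{i}ss\'{e} games in the parts independently.

\begin{fact}\label{fact:glue}
Let $\str{C}$ be the union of structures $\str{C}_1,\dots,\str{C}_q$.
Let $\tpl{c}_i$ be a tuple in $\str{C}_i$ that contains all vertices shared by $\str{C}_i$ with the other parts.
Every formula about $(\str{C},\tpl{c}_1,\dots,\tpl{c}_q)$ is equivalent to a boolean combination of formulas about the individual $(\str{C}_i,\tpl{c}_i)$.
The combination depends only on the formula, the lengths of the tuples, and the equalities among their entries.
\end{fact}

\section{Convergence of split structures}\label{sec:split}

In this section, we use only one property of $\str{A}\mk\str{G}$: each connected piece of the external part is attached to boundedly many internal vertices.
We show that the convergence of such structures can be read off their internal vertices.

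\subsection{Torsos and moments}

\begin{definition}[Split structure]
Let $\str{B}$ be an $(L\cup\{\Int\})$-structure.
Call the marked vertices internal and the others external.
The \emph{external graph} is the subgraph of the Gaifman graph induced by the external vertices, and distance in it is the \emph{external distance}.
We say that $\str{B}$ is \emph{split} if every component of the external graph has at most $r$ internal neighbors.
A set of external vertices is \emph{$h$-scattered} if their pairwise external distances exceed $h$.
\end{definition}

Split structures are closed under disjoint unions and induced substructures.

For a tuple $\tpl{x}$ of external vertices, let $N_\ell(\tpl{x})$ be the set of external vertices at external distance at most $\ell$ from $\tpl{x}$.
Consider the $L$-edges that contain an external vertex and have all their external vertices in $N_\ell(\tpl{x})$.
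Their internal vertices form the \emph{boundary} $\partial_\ell(\tpl{x})$, which has size at most $r|\tpl{x}|$.
The \emph{patch} $\str{B}_\ell(\tpl{x})$ consists of these edges on the vertex set $N_\ell(\tpl{x})\cup\partial_\ell(\tpl{x})$, with the boundary marked by $\Int$.
Patches have the following properties.
\begin{itemize}
\item[(P1)] If $N_\ell(\tpl{x})\subseteq N_{\ell'}(\tpl{x}')$, then the patch of radius $\ell$ around $\tpl{x}$ is the same in $\str{B}$ and in $\str{B}_{\ell'}(\tpl{x}')$.
\item[(P2)] If $\tpl{x}_1,\dots,\tpl{x}_q$ are at pairwise external distances greater than $2\ell+1$, then $\str{B}_\ell(\tpl{x}_1,\dots,\tpl{x}_q)$ is the union of the patches $\str{B}_\ell(\tpl{x}_i)$, which share only boundary vertices.
\end{itemize}
For (P1), note that an edge used by an external path of length at most $\ell$ from $\tpl{x}$ has all its external vertices in $N_\ell(\tpl{x})$.
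For (P2), note that no edge meets two of the sets $N_\ell(\tpl{x}_i)$.

An \emph{enumeration} of a set lists its elements without repetition.

\begin{definition}[Probe]
A \emph{probe} of order $k\geq1$, arity $s\in[r]_0$ and radius $\ell$ is a formula $\theta(x_1,\dots,x_k;u_1,\dots,u_s)$ saying, for some formula $\psi$, that
\begin{compactenum}[(i)]
\item the $x_i$ are external and at pairwise external distances at most $\ell$,
\item $\tpl{u}$ is an enumeration of $\partial_\ell(\tpl{x})$, and
\item $\str{B}_\ell(\tpl{x})\models\psi(\tpl{x},\tpl{u})$.
\end{compactenum}
For an $s$-tuple $\tpl{a}$ of internal vertices, let $\theta(\str{B};\tpl{a})$ be the set of all $\tpl{x}$ with $\str{B}\models\theta(\tpl{x};\tpl{a})$, and put
\[
 \lambda_\theta(\tpl{a})=|\theta(\str{B};\tpl{a})|\,/\,|\str{B}|^k .
\]
If $k=1$, let $\kappa_{\theta,h}(\tpl{a})$ be the largest size of an $h$-scattered subset of $\theta(\str{B};\tpl{a})$.
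\end{definition}

Probes are local formulas, and $\|\lambda_\theta\|\leq r!$.

\begin{definition}[Torso and moments]
The \emph{torso} $\str{T}(\str{B})$ is the $L$-structure induced by the internal vertices, expanded by the relations
\[
 K_{\theta,h,t}=\{\tpl{a}:\kappa_{\theta,h}(\tpl{a})\geq t\}
\]
for all probes $\theta$ of order $1$, all $h\in\N_0$ and all $t\in\N$.
The \emph{basic weights} are the weights $\lambda_\theta$, whose order is that of $\theta$, and the constant weight $\nu=1/|\str{B}|$ of arity $1$ and order $1$.
A \emph{moment} is a function
\[
 \str{B}\mapsto\langle\alpha;\mu_1,\dots,\mu_q\rangle_{\str{T}(\str{B})}
\]
with basic weights $\mu_i$.
Its order is the sum of their orders, and it is \emph{local} if $\alpha$ is local.
\end{definition}

\begin{theorem}\label{thm:split}
Let $p\in\N_0$.
A sequence of split structures is $\FO_p$-convergent if and only if all its moments of order at most $p$ converge.
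It is $\FOloc{p}$-convergent if and only if all its local moments of order at most $p$ converge.
\end{theorem}

\subsection{Proof of Theorem~\ref{thm:split}}

We first separate what a formula says about a patch from what it says about the torso.
Let $\tpl{x}$ range over external vertices and $\tpl{y}$ over internal vertices.
A \emph{patch statement} has the form $\str{B}_\ell(\tpl{x})\models\psi(\tpl{x},\tpl{u})$, and a \emph{torso statement} has the form $\str{T}(\str{B})\models\alpha(\tpl{u},\tpl{y})$.
Call $\phi(\tpl{x},\tpl{y})$ \emph{$\ell$-separable} if there are boolean combinations $\beta_0,\dots,\beta_{r|\tpl{x}|}$ of such statements with the following property.
For every split $\str{B}$, all $\tpl{x},\tpl{y}$, and every enumeration $\tpl{u}$ of $\partial_\ell(\tpl{x})$, we have $\str{B}\models\phi(\tpl{x},\tpl{y})$ if and only if $\beta_{|\tpl{u}|}$ holds.
If $\tpl{x}$ is empty, this means that $\phi$ is equivalent to a torso statement.

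\begin{lemma}\label{lem:separable}
Every formula $\phi(\tpl{x},\tpl{y})$ is $\ell$-separable for all sufficiently large $\ell$.
\end{lemma}
\begin{proof}
Separability is preserved by increasing $\ell$ and by adding dummy variables.
Indeed, by (P1), statements about the larger patch tell us which entries of an enumeration of its boundary lie in the smaller boundary, and they express all statements about the smaller patch.

We use induction on $\phi$, dividing each quantifier into an internal and an external one.
An atomic formula with only internal variables is a torso statement.
An atomic formula with an external variable holds exactly when its internal variables equal some entries of $\tpl{u}$ and the corresponding atom holds in $\str{B}_0(\tpl{x})$.
Boolean connectives preserve separability.
For an internal existential quantifier, write each $\beta_s$ in disjunctive normal form and move the quantifier into the torso statements.

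It remains to treat $\exists x_0\,\phi(x_0,\tpl{x},\tpl{y})$, where $x_0$ is external and $\phi$ is $\ell$-separable.
Set $h=2\ell+1$ and $\ell'=3h+\ell$, and let $\tpl{u}'$ enumerate $\partial_{\ell'}(\tpl{x})$.
We consider near and far witnesses separately.

For $x_0\in N_h(\tpl{x})$, we have $N_\ell(x_0,\tpl{x})\subseteq N_{\ell'}(\tpl{x})$.
As in the first paragraph, $\phi$ is then a boolean combination of formulas $\psi(x_0,\tpl{x},\tpl{u}')$ about $\str{B}_{\ell'}(\tpl{x})$ and torso statements about $(\tpl{u}',\tpl{y})$.
In disjunctive normal form, the quantifier $\exists x_0\in N_h(\tpl{x})$ moves into the former.

For $x_0\notin N_h(\tpl{x})$, let $\tpl{u}$ be the subtuple of $\tpl{u}'$ that enumerates $\partial_\ell(\tpl{x})$; patch statements distinguish the possible cases.
Let $\tpl{v}$ enumerate $\partial_\ell(x_0)$.
The equalities between entries of $\tpl{u}$ and $\tpl{v}$ are torso statements, and they determine a subtuple of $(\tpl{u},\tpl{v})$ that enumerates $\partial_\ell(x_0,\tpl{x})$.
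We apply the separability of $\phi$, then (P2) and Fact~\ref{fact:glue}, and pass to disjunctive normal form.
The existence of a far witness becomes a finite disjunction of statements
\begin{equation}\label{eq:far}
 \exists\,\text{internal }\tpl{v}\ \Big[\,\str{B}_\ell(\tpl{x})\models\psi(\tpl{x},\tpl{u})\ \wedge\ \str{T}(\str{B})\models\alpha(\tpl{u},\tpl{v},\tpl{y})\ \wedge\ \theta(\str{B};\tpl{v})\not\subseteq N_h(\tpl{x})\,\Big],
\end{equation}
where $\theta$ is a probe of order $1$ and radius $\ell$.

Write $X=\theta(\str{B};\tpl{v})$, and let $t$ be the largest size of a $2h$-scattered subset of $X\cap N_h(\tpl{x})$.
Then $t\leq|\tpl{x}|$, and
\[
 X\not\subseteq N_h(\tpl{x})
 \iff
 X\text{ meets }N_{3h}(\tpl{x})\setminus N_h(\tpl{x})\quad\text{or}\quad\kappa_{\theta,2h}(\tpl{v})\geq t+1 .
\]
The implication from right to left is clear.
The other holds because a vertex outside $N_{3h}(\tpl{x})$ extends every $2h$-scattered subset of $N_h(\tpl{x})$.

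The set $X\cap N_{3h}(\tpl{x})$ is empty unless all entries of $\tpl{v}$ occur in $\tpl{u}'$.
If they do, this set is definable in $\str{B}_{\ell'}(\tpl{x})$ by (P1), and so are the external distances up to $2h$ between vertices of $N_h(\tpl{x})$.
Thus the first alternative and the value of $t$ are decided by patch statements about $(\tpl{x},\tpl{u}')$ and equalities between $\tpl{v}$ and $\tpl{u}'$.
For each value of $t$, the second alternative is the torso statement $K_{\theta,2h,t+1}(\tpl{v})$.
Hence the bracket in~\eqref{eq:far} is a boolean combination of patch statements about $(\tpl{x},\tpl{u}')$ and torso statements about $(\tpl{u}',\tpl{v},\tpl{y})$.
Moving $\exists\tpl{v}$ into the latter proves $\ell'$-separability.
\end{proof}

Next we pass from formulas to counting.
Partition $p$ variables into a tuple $\tpl{y}$ and non-empty blocks $\tpl{x}_1,\dots,\tpl{x}_q$.
Given probes $\theta_i$ of order $|\tpl{x}_i|$ and a formula $\alpha$, define a function on $V(\str{B})^p$ by
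\[
 F(\tpl{x}_1,\dots,\tpl{x}_q,\tpl{y})
 =\big|\{(\tpl{u}_1,\dots,\tpl{u}_q):\str{B}\models\theta_i(\tpl{x}_i;\tpl{u}_i)\text{ for all }i,\ \str{T}(\str{B})\models\alpha(\tpl{u}_1,\dots,\tpl{u}_q,\tpl{y})\}\big|
\]
if $\tpl{y}$ is internal, and by $F=0$ otherwise.
We call $F$ a \emph{monomial}, and we call it local if $\alpha$ is local.
The averages of monomials over $V(\str{B})^p$ are exactly the moments of order $p$.
The values of $F$ are integers between $0$ and $(r!)^q$, and each condition $F\geq j$ is first-order definable in $\str{B}$.

\begin{lemma}\label{lem:monomials}
For every $\phi\in\FO_p$, there is a linear combination of monomials that equals the indicator function $1_\phi$ in all split structures.
If $\phi$ is local, the monomials can be chosen local.
\end{lemma}
\begin{proof}
By distinguishing cases, we may assume that $\phi$ specifies which variables are internal.
Call them $\tpl{y}$.
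Suppose that the other variables are partitioned into $q$ blocks and that $\phi$ bounds the external distances inside each block by a constant.
This is always true for singleton blocks.
We prove the first claim by induction on $q$.

Choose $\ell$ larger than the constant such that $\phi$ is $\ell$-separable.
Suppose that the blocks are at pairwise external distances greater than $2\ell+1$, and let $\tpl{u}_i$ enumerate $\partial_\ell(\tpl{x}_i)$.
By (P2) and Fact~\ref{fact:glue}, $\phi$ is equivalent to a disjunction of mutually exclusive statements
\[
 \bigwedge_{i=1}^q\big(\str{B}_\ell(\tpl{x}_i)\models\psi_i(\tpl{x}_i,\tpl{u}_i)\big)\ \wedge\ \str{T}(\str{B})\models\alpha(\tpl{u}_1,\dots,\tpl{u}_q,\tpl{y}).
\]
This disjunction depends only on the lengths $s_i=|\tpl{u}_i|$.
Each statement defines a monomial.
Divide it by the number $\prod_i s_i!$ of enumerations, and sum over all the statements and all $s_1,\dots,s_q\in[r]_0$.
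The resulting combination $F^*$ agrees with $1_\phi$ whenever the blocks are far apart.
Both functions vanish unless $\tpl{y}$ is internal and every block is external with external diameter at most $\ell$.

If $q\leq1$, we are done.
Otherwise, $1_\phi-F^*$ takes finitely many values and has definable level sets.
Divide each non-zero level set according to the first pair of blocks at external distance at most $2\ell+1$.
On each piece we may merge these two blocks and apply the induction hypothesis.

Now let $\phi$ be local.
By Fact~\ref{fact:gaifman}, the formulas $\alpha$ in our monomials are boolean combinations of local formulas and members of a finite set $\Sigma$ of basic local sentences and nullary symbols.
On relations of positive arity, $\str{T}(\str{B}\oplus\str{U})$ coincides with $\str{T}(\str{B})\oplus\str{T}(\str{U})$.
A nullary relation that holds in $\str{T}(\str{U})$ also holds in $\str{T}(\str{B}\oplus\str{U})$.
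Hence, taking a disjoint union of witnesses, we find a split $\str{U}$ whose torso is non-empty and satisfies every member of $\Sigma$ that holds in some torso.
The truth values of $\Sigma$ in $\str{T}(\str{B}\oplus\str{U})$ are then independent of $\str{B}$.
Evaluate the identity for $1_\phi$ in $\str{B}\oplus\str{U}$ at tuples from $\str{B}$.
The formula $\phi$, the probes, and the local formulas about the torso are unaffected by $\str{U}$.
So the identity holds in $\str{B}$ with the members of $\Sigma$ replaced by fixed truth values, which makes all the monomials local.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:split}]
Averaging the identity of Lemma~\ref{lem:monomials} expresses $\stonepar{\phi}{\str{B}}$ as a fixed linear combination of moments of order $p$, which are local if $\phi$ is.

Conversely, the average of a monomial $F$ is the finite sum $\sum_{j\geq1}\stonepar{F\geq j}{\str{B}}$.
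The edges of a fixed torso relation of positive arity have bounded diameter in $\str{B}$, and they are recognized from their bounded neighborhoods.
Therefore, if $F$ is local, the conditions $F\geq j$ are expressed by local formulas.
\end{proof}

\section{Characterization of convergence}\label{sec:char}

We now compute the torso and the basic weights of $\str{A}\mk\str{G}$.
They depend linearly on the degrees of the relation $R$, which leads to a finite description when the gadgets converge.

\subsection{Arbitrary gadgets}

\begin{definition}[Degree vector]
For $s\in[r]_0$, an \emph{$s$-position} is a pair $(\tpl{e},\tpl{a})$, taken up to renaming of elements, where $\tpl{e}$ is an $r$-tuple and $\tpl{a}$ is an $s$-tuple of distinct entries of $\tpl{e}$.
Let $P_s$ be the finite set of $s$-positions.
The \emph{degree vector} of $\tpl{a}\in V(\str{A})^s$ is the vector $d(\tpl{a})\in\N_0^{P_s}$ whose coordinate $\pi$ counts the edges $\tpl{e}\in R^{\str{A}}$ such that $(\tpl{e},\tpl{a})$ represents $\pi$.
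\end{definition}

For example, let $R$ be a loopless digraph and ignore the positions with $e_1=e_2$.
Then $d(a)$ lists the out-degree and the in-degree of $a$, and $d(a,b)$ records which of the arcs $ab$ and $ba$ are present.

Represent a position $\pi$ by $(\tpl{e},\tpl{a}^\pi)$.
Let $\str{G}^\pi=\str{E}\mk\str{G}$, where $\str{E}$ consists of the single $R$-edge $\tpl{e}$ and its vertices.
For a probe $\theta$ of order $k$ and arity $s$, define
\[
 w_\theta(\str{G})=\big(g^{-k}\,|\theta(\str{G}^\pi;\tpl{a}^\pi)|\big)_{\pi\in P_s}
 \qquad\text{and, if $k=1$,}\qquad
 u_{\theta,h}(\str{G})=\big(\kappa^{\str{G}^\pi}_{\theta,h}(\tpl{a}^\pi)\big)_{\pi\in P_s}.
\]
If $g=0$, both vectors are zero.

\begin{lemma}\label{lem:linear}
The structure $\str{A}\mk\str{G}$ is split, and in it
\[
 \kappa_{\theta,h}(\tpl{a})=u_{\theta,h}(\str{G})\cdot d(\tpl{a}),
 \qquad
 \lambda_\theta(\tpl{a})=\Big(\frac{g}{|\str{A}*\str{G}|}\Big)^{k}\,w_\theta(\str{G})\cdot d(\tpl{a}).
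\]
\end{lemma}
\begin{proof}
Each component of the external graph lies in one copy of $\str{G}$, together with all the edges that meet it.
So the structure is split, a probe can be evaluated inside a single copy, and both $\kappa_{\theta,h}$ and $\lambda_\theta$ are sums over the copies.
The copy at $\tpl{e}$ contributes only if $\tpl{a}$ consists of distinct entries of $\tpl{e}$.
In that case, its patches and external distances are those of $\str{G}^\pi$, where $\pi$ is the position of $(\tpl{e},\tpl{a})$.
\end{proof}

Theorem~\ref{thm:split} and Lemma~\ref{lem:linear} together characterize the convergence of $\strseq{A}\mk\strseq{G}$ with no assumption on either sequence.

\subsection{Convergent gadgets}\label{ssec:convergent}

Let $\strseq{G}$ be constant-local convergent.
The pairing of $x=z_1$ shows that $g_n$ has a limit in $\N_0\cup\{\infty\}$.
Since $\str{G}^\pi$ arises from $\str{G}$ by identifying and marking roots, the condition $\str{G}^\pi\models\theta(\tpl{x};\tpl{a}^\pi)$ is a constant-local formula about $\str{G}$.
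Likewise, $\kappa^{\str{G}^\pi}_{\theta,h}(\tpl{a}^\pi)\geq t$ is a sentence about $\str{G}$, and it is constant-local if $s\geq1$.
Thus we have limits
\[
 w_\theta=\lim w_\theta(\str{G}_n)\in[0,1]^{P_s},
 \qquad
 u_{\theta,h}=\lim u_{\theta,h}(\str{G}_n)\in(\N_0\cup\{\infty\})^{P_s},
\]
where for $s=0$ we form $u_{\theta,h}$ only if $\strseq{G}$ is $\FO$-convergent.
Let $U_s$ be the set of the vectors $u_{\theta,h}$ for probes of arity $s$.
Let $W_{s,k}$ be the linear span of the vectors $w_\theta$ for probes of arity $s$ and order $k$, and put $W_s^+=\sum_kW_{s,k}\subseteq\mathbb{R}^{P_s}$.

Call two vectors of $U_s$ \emph{similar} if they have the same zero coordinates and the same infinite coordinates.
There are finitely many similarity classes.
From each class, choose a non-empty finite set of vectors that spans the class after the infinite coordinates are deleted.
Let $U_s^0$ be the finite set of all the chosen vectors.
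We use the convention $\infty\cdot0=0$.

\begin{definition}[Skeleton]
The \emph{skeleton} $\Sk(\str{A}_n)$ with respect to $\strseq{G}$ has the vertex set $V(\str{A}_n)$.
Its $L$-edges are those of $\str{A}_n$, together with the copies, on every $R$-edge, of the edges spanned by the roots of $\str{G}_n$.
Its remaining relations are
\[
 J_{u,t}=\{\tpl{a}:u\cdot d(\tpl{a})\geq t\},\qquad s\in[r]_0,\ u\in U_s^0,\ t\in\N .
\]
\end{definition}

Thus the skeleton replaces $R$ by finitely many numerical labels $u\cdot d$.
The edges spanned by the roots are eventually independent of $n$.
Hence each relation of the skeleton is eventually defined in $\str{A}_n$ by a fixed formula.

We need two properties of gadgets.
Let $\gamma_h(\str{G})$ be the probability that two random non-roots are at external distance at most $h$, the roots being regarded as internal; put $\gamma_h(\str{G})=0$ if $g=0$.
Each sequence $\gamma_h(\str{G}_n)$ converges, and we call $\strseq{G}$ \emph{diffuse} if all the limits are zero.
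We call $\strseq{G}$ \emph{anchored} if there are $D\in\N$ and $\eta>0$ such that, eventually, $g_n>0$ and at least $\eta g_n$ non-roots lie within distance $D$ of a root.
The definition of a probe gives the following.
\begin{itemize}
\item[(G1)] If $\strseq{G}$ is diffuse, then $W_{s,k}=0$ for $k\geq2$.
\item[(G2)] If $\strseq{G}$ is not anchored, then $W_{s,k}=0$ for $s\geq1$.
\item[(G3)] For $w\in W_0^+$, the number $w\cdot d/m$ is independent of the base structure.
\end{itemize}
For (G3), identification of roots does not affect patches with empty boundary, so all coordinates of $w$ are equal.

\begin{theorem}\label{thm:main}
Let $\strseq{A}$ be any sequence of base structures and $\strseq{G}$ an $\FO$-convergent sequence of gadgets.
Then $\strseq{A}\mk\strseq{G}$ is $\FO$-convergent if and only if the following conditions hold:
\begin{enumerate}[(i)]
\item the proportion $c_n$ tends to a limit $c$,
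\item if $c<1$ and $\strseq{G}$ is not diffuse, then $m_n$ is eventually constant or tends to infinity,
\item $\langle\alpha;\mu_1,\dots,\mu_q\rangle_{\Sk(\str{A}_n)}$ converges for every formula $\alpha$ and every choice of $q\geq0$ weights from the following list, in which $s\in[r]_0$:
\begin{compactitem}
\item the uniform probability measure on $V(\str{A}_n)$, if $c>0$,
\item $w\cdot d/m_n$ for $w\in W_{s,1}$, if $c<1$,
\item $w\cdot d/m_n$ for $w\in W_s^+$, if $c<1$ and $m_n$ is eventually constant.
\end{compactitem}
\end{enumerate}
For every constant-local convergent $\strseq{G}$, the same conditions with $\alpha$ restricted to local formulas are equivalent to the local convergence of $\strseq{A}\mk\strseq{G}$.
\end{theorem}

By multilinearity, it is enough to take $w$ from fixed bases of the spaces, so only finitely many weights are involved.
There is also a version for a fixed number of variables.

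\begin{theorem}\label{thm:graded}
Let $p\in\N_0$, let $\strseq{A}$ be arbitrary and let $\strseq{G}$ be $\FO$-convergent.
Give order $1$ to the weight $\nu=1/|\str{A}_n*\str{G}_n|$, and order $k$ to the weights
\begin{equation}\label{eq:weights}
 \Big(\frac{g_n}{|\str{A}_n*\str{G}_n|}\Big)^{k}\,w\cdot d,\qquad w\in W_{s,k}.
\end{equation}
Then $\strseq{A}\mk\strseq{G}$ is $\FO_p$-convergent if and only if $\langle\alpha;\mu_1,\dots,\mu_q\rangle_{\Sk(\str{A}_n)}$ converges for all $\alpha$ and all choices of these weights of total order at most $p$.
The same holds for constant-local convergent $\strseq{G}$, $\FOloc{p}$-convergence, and local $\alpha$.
\end{theorem}

Before the proofs, we compare these statements with~\cite{hhn}.
For $p=0$, the result is elementarily convergent exactly when the skeletons are.
The skeleton can forget more than the fragmentation in~\cite[Theorem~3.5]{hhn}.
For instance, if the gadget is the path $z_1xz_2yz_3$, then fragmentation keeps the whole ternary relation $R$, whereas $U_3=\{0\}$.

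Convergence of $\strseq{A}\mk\strseq{G}$ implies that of $\strseq{A}*\strseq{G}$, so Theorem~\ref{thm:main} gives a sufficient condition for the latter.
The hypotheses of the results in~\cite[Section~5]{hhn} are unaffected when the non-roots of the gadgets receive a new color.
Hence those results also give convergence of $\strseq{A}\mk\strseq{G}$, and the cases that they cover fall under our characterization.
The following example shows that there are further cases.

\begin{example}\label{ex:strict}
Let $\str{G}_n$ be a path of length $n$ from $z_1$ to $z_2$, with $n^2$ leaves added at $z_1$ and $2n^2$ leaves at $z_2$.
Consider loopless base structures.
On the relevant positions, $U_2$ and $W_{2,1}$ are zero, the vectors in $U_1$ have equal coordinates, and $W_{1,1}$ is spanned by $(1,2)$.
So only the total degrees and the probability measure $\mu=(\deg^++2\deg^-)/(3m)$ matter.

Let $\str{A}_n$ have no $L$-edges and consist of $n^2$ isolated vertices, one oriented star, and enough disjoint arcs to make $m_n=5n$.
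The center of the star has $(\deg^+,\deg^-)=(3n,n)$ for odd $n$, and $(n,2n)$ for even $n$.
Both $\strseq{A}$ and $\strseq{G}$ are $\FO$-convergent, and $c=0$.
The measure $\mu$ always gives $1/3$ to the center, and it spreads the rest over the vertices of degree one in atoms of size $O(1/n)$.
By Theorem~\ref{thm:main}, $\strseq{A}*\strseq{G}$ is $\FO$-convergent.

However, the probability that two random $R$-edges have the same first vertex has the two accumulation points $9/25$ and $1/25$.
Moreover, each root is adjacent to a positive proportion of the gadget.
So none of~\cite[Theorems~5.1 and~5.12, Corollary~5.14]{hhn} applies.
\end{example}

\begin{remark}
Condition~(ii) cannot be omitted, as shown by attaching $K_n$ alternately to two and to three isolated vertices.
The existence of $\lim m_n$ should therefore be read as one of the hypotheses of~\cite[Theorem~5.1]{hhn} and its extensions, and we have read it so above.
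\end{remark}

\subsubsection{Proof of Theorems~\ref{thm:main} and~\ref{thm:graded}}

\begin{proof}[Proof of Theorem~\ref{thm:graded}]
We start from Theorem~\ref{thm:split} and first replace the torso by the skeleton.
They have the same vertices and the same $L$-edges.
For $d\in\N_0^{P_s}$, the truth of $u\cdot d\geq t$ depends only on the coordinates of $u$ truncated at $t$.
By Lemma~\ref{lem:linear}, the relation $K_{\theta,h,t}$ therefore eventually equals $\{\tpl{a}:u_{\theta,h}\cdot d(\tpl{a})\geq t\}$.
In particular, every relation of the skeleton eventually equals a fixed relation of the torso.

Conversely, let $u=u_{\theta,h}$, and let $u_1,\dots,u_j$ be the vectors of $U_s^0$ similar to $u$.
On the finite coordinates, we have $u=\sum_i\xi_iu_i$ for some reals $\xi_i$.
If $u\cdot d<t$, then $d$ vanishes on the infinite coordinates of $u$ and is less than $t$ on the other non-zero coordinates of $u$.
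Hence
\[
 \Omega=\{(u_1\cdot d,\dots,u_j\cdot d):d\in\N_0^{P_s},\ u\cdot d<t\}
\]
is a finite subset of $\N_0^j$.
On the other hand, if $(u_1\cdot d,\dots,u_j\cdot d)\in\Omega$, then $d$ vanishes on the infinite coordinates, and $u\cdot d=\sum_i\xi_i(u_i\cdot d)<t$.
So $K_{\theta,h,t}(\tpl{a})$ is eventually equivalent to
\[
 J_{u_1,1}(\tpl{a})\ \wedge\ \big(u_1\cdot d(\tpl{a}),\dots,u_j\cdot d(\tpl{a})\big)\notin\Omega,
\]
which is a quantifier-free formula about the skeleton.
The first conjunct is redundant, but it ensures that the formula defines a subset of a relation of the skeleton.
Consequently, each formula about one of the two structures is eventually equivalent to a fixed formula about the other, and both translations preserve locality.

It remains to replace the weights.
We have $\|w\cdot d\|\leq r!\,m_n\max_\pi|w_\pi|$ and $m_n(g_n/|\str{A}_n*\str{G}_n|)^k\leq1$.
By Lemma~\ref{lem:linear}, $\lambda_\theta$ thus differs by $o(1)$ in norm from the weight~\eqref{eq:weights} with $w=w_\theta$.
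The vectors $w_\theta$ span $W_{s,k}$, so multilinearity completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The pairing of $\Int(x)$ is $c_n$.
If $m_n>0$, the probability that two random vertices are external and at external distance at most $h$ is $(1-c_n)^2\gamma_h(\str{G}_n)/m_n$.
Both formulas are local, so (i) and (ii) are necessary.

Assume (i) and (ii).
The weight $\nu$ is $c_n$ times the uniform measure.
The weight~\eqref{eq:weights} is zero if $m_n=0$, and otherwise it equals
\[
 (1-c_n)^k\,m_n^{1-k}\cdot\frac{w\cdot d}{m_n}.
\]
By (ii) and (G1), each weight in Theorem~\ref{thm:graded} either tends to zero in norm, or is a weight from~(iii) multiplied by a scalar with a positive limit.
The weights from~(iii) that arise in this way span all those listed there.
So (iii) is equivalent to the condition of Theorem~\ref{thm:graded} for all $p$.
\end{proof}

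\section{Removing the mark}\label{sec:mark}

This section asks when convergence of $\strseq{A}*\strseq{G}$ implies that of $\strseq{A}\mk\strseq{G}$.
Whenever it does, Theorem~\ref{thm:main} is a characterization in the original language $L$.

\subsection{An obstacle}

A base structure may already contain copies of the gadget, which can compensate for fluctuations of the $R$-edges.
This occurs for graphs and $r=1$.
For a graph $\str{H}$, let $C(\str{H})$ be the gadget obtained by adding a root adjacent to all vertices.
The \emph{$\FO_1$-limit} of $\strseq{H}$ is the function $\phi\mapsto\lim\stonepar{\phi}{\str{H}_n}$ on $\FO_1$.

\begin{theorem}\label{thm:obstacle}
Let $\strseq{H}$ be an $\FO$-convergent sequence of graphs with $|\str{H}_n|\to\infty$.
There is an $\FO$-convergent sequence $\strseq{A}$ such that, for every $\FO$-convergent sequence of graphs $\strseq{H}'$ with $|\str{H}'_n|=|\str{H}_n|$, the following hold:
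\begin{enumerate}[(i)]
\item $\strseq{A}\mk C(\strseq{H}')$ is not local convergent, although $c_n\to3/7$,
\item $\strseq{A}*C(\strseq{H}')$ is $\FO$-convergent if $\strseq{H}$ and $\strseq{H}'$ have the same $\FO_1$-limit, and it is not local convergent otherwise.
\end{enumerate}
\end{theorem}

For the gadgets $C(\strseq{H}')$, the skeleton is interdefinable with the base structure and $W_{1,1}=\mathbb{R}$.
So the criterion of Theorem~\ref{thm:main} depends on $\strseq{H}'$ only through diffuseness.
By~(ii), a criterion for the unmarked structures has to distinguish all the $\FO_1$-limits of $\strseq{H}'$.

\begin{proof}
Formulas about $C(\str{H})$ translate into formulas about $\str{H}$.
Hence $C(\strseq{H})$ is $\FO$-convergent, and its vectors $u_{\theta,h}$ and $w_\theta$ for probes of order $1$ depend only on the $\FO_1$-limit of $\strseq{H}$.

Let $\str{Q}_n$ consist of two stars whose leaves are marked either by $R$ or by a new symbol $F$.
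The numbers of $F$-leaves in the two stars are $(n,2n)$.
The numbers of $R$-leaves are $(2n,2n)$ for odd $n$, and $(3n,n)$ for even $n$.
Obtain $\str{A}_n$ by replacing each $F$-edge by $C(\str{H}_n)$.

Apply Theorem~\ref{thm:main} to this replacement, with $R$ counted as a symbol of $L$.
The internal vertices have vanishing proportion, so we need only sample $F$-leaves of $\str{Q}_n$.
The samples are distinct with probability $1-o(1)$, and each lies in the first star with probability $1/3$.
For large $n$, the truth of a given formula at distinct $F$-leaves depends only on which of them share a star.
Thus $\strseq{A}$ is $\FO$-convergent.
The same argument applies to $\str{B}_n=\str{A}_n*C(\str{H}_n)$, which for both parities consists of stars with $3n$ and $4n$ leaves and a gadget at every leaf.
So $\strseq{B}$ is $\FO$-convergent, even with $V(\str{Q}_n)$ marked.

Let $\str{B}'_n=\str{A}_n*C(\str{H}'_n)$; clearly $c_n\to3/7$.
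Suppose that the $\FO_1$-limits agree.
Regard $\str{B}_n$ and $\str{B}'_n$ as split structures with the internal set $V(\str{Q}_n)$, and sum over the copies as in Lemma~\ref{lem:linear}.
Each torso relation is eventually the same in both structures.
The basic weights of order $1$ differ by $o(1)$ in norm, and those of higher order have norm $O(1/n)$.
By Theorem~\ref{thm:split}, $\strseq{B}'$ is $\FO$-convergent.

Otherwise, take $\psi\in\FO_1$ for which $a=\lim\stonepar{\psi}{\str{H}_n}$ and $b=\lim\stonepar{\psi}{\str{H}'_n}$ differ.
Negating $\psi$ if necessary, assume that $b\neq0$.
Within the components of $\str{B}'_n$, the centers of the stars, their leaves, and the remaining vertices have eccentricities $2$, $3$, and $4$, respectively.
So a local formula can say that $x_1$ and $x_2$ lie in the same component, and that each lies in a copy of $\str{H}_n$ or $\str{H}'_n$ and satisfies $\psi$ there.
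Along odd and even $n$, its pairing tends to
\[
 \frac{(a+2b)^2+(2a+2b)^2}{49}\qquad\text{and}\qquad\frac{(a+3b)^2+(2a+b)^2}{49}.
\]
These differ by $2b(a-b)/49\neq0$, which proves~(ii).
Finally, in $\str{A}_n\mk C(\str{H}'_n)$, two random vertices are external and within distance $4$ with probability tending to $8/49$ along odd $n$ and to $10/49$ along even $n$.
This proves~(i).
\end{proof}

\subsection{Dense base structures}

If the base structure is well connected, a random sample of vertices can take over the role of the mark.
This gives a converse in the setting of dense $R$-edges.

\begin{theorem}\label{thm:dense}
Let $r\geq2$ and $\delta>0$.
Suppose that $|\str{A}_n|\to\infty$ and that every vertex of $\str{A}_n$ lies in at least $\delta|\str{A}_n|^{r-1}$ $R$-edges.
Let $\strseq{G}$ be constant-local convergent, with the distances between roots eventually bounded.
Then $\strseq{A}*\strseq{G}$ is local convergent if and only if $\strseq{A}\mk\strseq{G}$ is.
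If $\strseq{G}$ is anchored, the same holds for $\FO$-convergence.
\end{theorem}

\subsubsection{Proof of Theorem~\ref{thm:dense}}

\begin{lemma}\label{lem:random}
Suppose that for each $\eps>0$ there is a local $L$-formula $\chi(y,\tpl{x})$ with the following property.
For all large $n$ and a random tuple $\tpl{x}$ from $\str{A}_n*\str{G}_n$, the formula $\chi(\cdot,\tpl{x})$ defines exactly the internal vertices with probability at least $1-\eps$.
Then $\FO$-convergence, resp.\ local convergence, of $\strseq{A}*\strseq{G}$ implies that of $\strseq{A}\mk\strseq{G}$.
\end{lemma}
\begin{proof}
Given $\phi$, replace $\Int(y)$ by $\chi(y,\tpl{x})$, where $\tpl{x}$ are new free variables.
If $\phi$ is local, so is the new formula.
For large $n$, the pairing changes by at most $\eps$.
Hence the upper and lower limits of $\stonepar{\phi}{\str{A}_n\mk\str{G}_n}$ differ by at most $2\eps$.
\end{proof}

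\begin{proof}[Proof of Theorem~\ref{thm:dense}]
If eventually $g_n=0$, all vertices are internal and there is nothing to prove.
Otherwise, write $a=|\str{A}_n|$ and $\str{B}=\str{A}_n*\str{G}_n$, with $n$ large.
Since $\delta a^r/r\leq m_n\leq a^r$, we have $c=0$ and $m_n\to\infty$.
If $\strseq{G}$ is not anchored, the local conditions of Theorem~\ref{thm:main} hold by (G2) and (G3), so both sequences are local convergent.

Let $\strseq{G}$ be anchored with constants $D$ and $\eta$, where $D$ also bounds the distances between roots.
We apply Lemma~\ref{lem:random} to the following local formula $\chi(y,x_1,\dots,x_q)$:
\begin{quote}
for every set $Z$ of at most $r$ vertices with $y\notin Z$, at least two of the $x_i$ are within distance $5D$ of $y$ in $\str{B}-Z$.
\end{quote}
Any $j$ distinct vertices lie together in at most $r^ja^{r-j}$ $R$-edges.
In particular, two random $R$-edges meet with probability $O(1/a)$.
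So for fixed $q$, with probability $1-o(1)$, the $x_i$ are external and lie in pairwise vertex-disjoint copies of the gadget.
Assume this event.
Then no external $y$ satisfies $\chi$, as we may take the roots of its copy for $Z$.
It remains to treat all the internal $y$ simultaneously.

Define a graph $\Gamma$ on $V(\str{A}_n)$ by joining two vertices if they lie together in at least $\delta a^{r-2}/2$ $R$-edges.
At least $\delta a^{r-1}/2-1$ of the $R$-edges at any vertex contain one of its $\Gamma$-neighbors.
So $\Gamma$ has minimum degree at least $\beta a$, where $\beta=\delta/(3r^2)$.

Given $Z$, call an edge of $\Gamma-Z$ \emph{good} if its ends are within distance $D$ in $\str{B}-Z$.
All but at most $r^3$ edges of $\Gamma-Z$ are good.
Indeed, since $r^4a^{r-3}<\delta a^{r-2}/2$, the two ends lie in a common $R$-edge that avoids $Z$.
Its copy of the gadget avoids $Z$ too, unless it is one of the at most $r$ copies that contain an external vertex of $Z$.
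These copies account for at most $r^3$ pairs.

Let $j=\lceil2/\beta\rceil$.
Among any $j$ vertices, two have at least $a/j^2$ common $\Gamma$-neighbors, since otherwise their neighborhoods would cover more than $2a-a/2$ vertices.
For $i=1,\dots,r+1$, let $Y_i$ be a maximal set that contains no such pair and is disjoint from the previous sets.
The union $Y$ of these sets has at most $(r+1)j$ vertices.
By maximality, an internal $y\notin Y$ has at least $a/j^2$ common neighbors with some vertex of each $Y_i$, and one of these $r+1$ vertices avoids $Z$.
If $y\notin Z$, one of the resulting paths of length two consists of good edges.
Therefore, for every $Z$, every internal $y\notin Z$ is within distance $2D$ in $\str{B}-Z$ of some $y'\in Y\setminus Z$.

Call an external vertex \emph{close} to $y'\in Y$ if it is within distance $D$ of a root inside its copy, and the $R$-edge of this copy contains a $\Gamma$-neighbor of $y'$.
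At least $\beta\delta a^r/r$ $R$-edges contain such a neighbor.
So a random vertex is close to $y'$ with probability at least $\eta\beta\delta/(2r)$.
As $|Y|$ is bounded, we can choose $q$ independently of $n$ so that, with probability at least $1-\eps/2$, each $y'\in Y$ has at least $r^3+r+2$ close vertices among the $x_i$.

In this event, fix any $Z$ and $y'\in Y\setminus Z$.
The close vertices lie in disjoint copies, and we select a $\Gamma$-neighbor of $y'$ in each copy.
At most $r$ of the copies meet $Z$.
For at most $r^3$ others, the edge from $y'$ to the selected neighbor is not good.
So two of the $x_i$ are within distance $3D$ of $y'$ in $\str{B}-Z$.
Hence every internal vertex satisfies $\chi$.
\end{proof}

\section{Applications}\label{sec:app}

Both results of this section concern the unmarked structures.

\subsection{Gadgets that preserve convergence}

Negligible roots are sufficient for preserving convergence when $c_n$ and $m_n$ have limits~\cite[Theorem~5.12]{hhn}.
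We show that this is essentially the only case in which no further condition on the base structures is needed.

\begin{theorem}\label{thm:universal}
For an $\FO$-convergent sequence $\strseq{G}$ of gadgets, the following are equivalent:
\begin{enumerate}[(i)]
\item $\strseq{A}*\strseq{G}$ is $\FO$-convergent for every $\FO$-convergent $\strseq{A}$ for which $c_n$ converges,
\item $\strseq{G}$ is not anchored, or $r=1$ and $g_n$ is bounded.
\end{enumerate}
\end{theorem}
\begin{proof}
Assume (ii), and let $\strseq{A}$ be as in (i).
We verify the conditions of Theorem~\ref{thm:main}.
By elementary convergence, $m_n$ has a limit.
Formulas about the skeleton translate into formulas about $\str{A}_n$.
If $\strseq{G}$ is not anchored, then by (G2) and (G3) only the uniform measure has to be considered.
If $r=1$ and $g_n$ is bounded, then $c<1$ forces $\lim\stonepar{R}{\str{A}_n}>0$.
The additional weights of positive arity are then multiples of the uniform measure conditioned on $R$.
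In both cases, the pairings converge because $\strseq{A}$ does.

Now let $\strseq{G}$ be anchored with constants $D$ and $\eta$, and suppose that $r\geq2$ or $g_n\to\infty$.
Since $\strseq{G}$ is anchored, $L$ has a symbol $S$ of arity at least two.
A \emph{block} is a set on which $R$ and $S$ contain all tuples and the other relations are empty.
Take $n$ disjoint blocks of size $n$, and for odd $n$ enlarge one of them to size $n^3$.
If $b_n$ is their total size, then $m_ng_n/b_n\geq n^{r-1}g_n\to\infty$.
Obtain $\str{A}_n$ by adding $\lceil\sqrt{b_nm_ng_n}\,\rceil$ isolated vertices.

The sequence $\strseq{A}$ is elementarily convergent and almost all its vertices are isolated, so it is $\FO$-convergent.
Moreover, $c_n\to0$.
For odd $n$, the large block carries almost all the $R$-edges.
So two random vertices of $\str{A}_n*\str{G}_n$ are within distance $2D+1$ with probability at least $\eta^2-o(1)$.
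For even $n$, this probability is at most $1/n$, as no component has more than a $1/n$ fraction of the vertices.
Thus (i) fails.
\end{proof}

\subsection{Subdivisions}

Fix $k\geq1$, and let $S_k(\str{H})$ be the graph obtained from a graph $\str{H}$ by placing $k$ new vertices on each edge.
Already $S_1$ can destroy convergence~\cite[Section~4.1]{hhn}.
We describe all the sequences whose subdivisions converge.
The answer does not depend on $k$.

\begin{theorem}\label{thm:subdivision}
Let $\strseq{H}$ be any sequence of graphs.
Then $S_k(\strseq{H})$ is $\FO$-convergent if and only if
\begin{enumerate}[(i)]
\item $|E(\str{H}_n)|/|\str{H}_n|$ has a limit $\rho\in[0,\infty]$, and
\item for every formula, including sentences, the probability that it holds in $\str{H}_n$ at independent uniformly random vertices and oriented edges converges; here vertices are sampled only if $\rho<\infty$, and edges only if $\rho>0$.
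\end{enumerate}
The same holds for local convergence and local formulas.
\end{theorem}
\begin{proof}
Let $\str{A}_n$ have no $L$-edges, and let its $R$-edges form an orientation of $\str{H}_n$.
Let $\str{G}$ be the path with $k$ inner vertices, rooted at its ends.
Then $\str{B}_n=\str{A}_n*\str{G}$ is $S_k(\str{H}_n)$.

An automorphism of the path swaps its ends.
Hence, for $s=0,1,2$, each function $u\cdot d$ or $w\cdot d$ is a multiple of the number of edges, of the degree, or of the adjacency function of $\str{H}_n$, respectively.
The probe of order $1$, arity $2$ and radius $k$ with trivial $\psi$ gives non-zero vectors in $U_2$ and $W_{2,1}$.
So the skeleton and $\str{H}_n$ are interdefinable, with locality preserved.
The weights $w\cdot d/m_n$ include the uniform measure on oriented edges, and all of them are multiples of this measure or of its marginals.
We have $1/c_n=1+km_n/|\str{H}_n|$, and two random oriented edges coincide with probability $1/(2m_n)$.
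By Theorem~\ref{thm:main}, (i) and (ii) are therefore equivalent to the convergence of $\strseq{A}\mk\str{G}$.

It remains to deduce this convergence from that of $\strseq{B}$.
The graph $\str{B}_n$ determines $\str{A}_n\mk\str{G}$ up to isomorphism.
A local convergent sequence is eventually constant up to isomorphism unless its orders tend to infinity, so assume that $|\str{B}_n|\to\infty$.
Mark the vertices of $\str{H}_n$ by a symbol $Q$, regarded as a part of $L$, and now declare internal the vertices of degree different from two.
We obtain a split structure with $r=2$, whose external graph consists of paths and cycles.
We verify that its moments converge and apply Theorem~\ref{thm:split}.

Basic weights of order at least two have norm $O(1/|\str{B}_n|)$, so only probes of order $1$ matter.
In a component of $\str{B}_n$ other than a cycle, a vertex lies in $Q$ exactly when its distance to the nearest internal vertex is divisible by $k+1$.
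Therefore, probes and torso relations of positive arity are defined by local formulas in the graph $\str{B}_n$.

Let $\theta$ be a probe of order $1$, arity $0$ and radius $\ell$.
The contributions of a component of the external graph to $\kappa_{\theta,h}$ and to the number of solutions of $\theta$ depend only on its size $i$ and on whether it is a path or a cycle.
Let $\tau$ be the density of solutions of $\theta$ in the two-way infinite path with every $(k+1)$-st vertex in $Q$.
For $i>2\ell+1$, the component contains $\tau i+O(1)$ solutions, and none if $\tau=0$.

Consequently, for large $D$, we can decide whether $\kappa_{\theta,h}\geq t$ by counting, up to $t$, the components of each kind and each size at most $D$, and by testing whether a larger component exists.
So this condition is a sentence about $\str{B}_n$.
Similarly, the number $\lambda_\theta$ is within $O(1/D)$ of a fixed linear combination of the proportions of vertices in these types of components.
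The proportions are pairings of local formulas in $\str{B}_n$, so $\lambda_\theta$ converges.

Weights of arity $0$ factor out of a moment.
The remaining factor is the average of a monomial whose level sets are definable in the graph $\str{B}_n$, by local formulas if the moment is local.
Hence it converges too.
\end{proof}

\section{Fragmented structures}\label{sec:fragment}

Let $\sigma$ be an equivalence on $[r]$, and count the empty set as an extra class.
The fragmented structure $\str{A}^\sigma$ of~\cite[Section~3.2]{hhn} replaces every $R$-edge $\tpl{e}$ by one \emph{subedge} for each class $I$.
The subedge consists of $(e_i)_{i\in I}$ followed by a new \emph{auxiliary} vertex, and each class has its own relation symbol.

The first question in~\cite[Section~8]{hhn} asks whether an $\FO$-convergent sequence $\strseq{A}^\sigma$, with only non-auxiliary vertices sampled, is always the fragmentation of an $\FO$-convergent sequence.
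It also asks the same for elementary convergence.
Both answers are negative.
We use the idea of Gurevich's example~\cite{libkin,schweikardt}: neither a power set nor a linear order detects parity, but together they do.

\begin{theorem}\label{thm:fragment}
Let $L$ contain a binary symbol $E$, and let $\sigma$ have at least two non-empty classes.
There is a sequence $\strseq{A}$ with pairwise disjoint $R$-edges such that $\strseq{A}^\sigma$ is $\FO$-convergent, whether or not auxiliary vertices are sampled, but no sequence $\strseq{B}$ with $\str{B}_n^\sigma\cong\str{A}_n^\sigma$ for all $n$ is elementarily convergent.
\end{theorem}
\begin{proof}
Fix indices $i,j$ in different classes.
Take disjoint sets $X=\{x_1,\dots,x_n\}$, $Y=\{y_1,\dots,y_n\}$ and $2^X$.
Let $E$ consist of the membership relation from $X$ to $2^X$ and a strict linear order on $Y$.
For each $t\in[n]$, add an $R$-edge with $x_t$ in position $i$, $y_t$ in position $j$, and new vertices elsewhere.
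Finally, add $4^n$ isolated vertices to obtain $\str{A}_n$.

The structure $\str{A}_n^\sigma$ is a disjoint union of four parts:
\begin{compactitem}
\item the membership structure, with a fixed structure attached to each $x_t$,
\item the linear order, with a fixed structure attached to each $y_t$,
\item $n$ copies of a fixed structure, formed by the remaining subedges,
\item the isolated vertices.
\end{compactitem}
A first-order sentence has an eventually constant truth value on finite linear orders, and so does a monadic second-order sentence on finite sets with no relations~\cite{libkin}.
Hence the linear orders and the membership structures are elementarily convergent.
Attaching fixed structures preserves this by~\cite[Corollary~3.2]{hhn}, and the last two parts are clearly elementarily convergent.
By Fact~\ref{fact:glue}, so is $\strseq{A}^\sigma$.
Under either way of sampling, the random vertices are distinct and isolated with probability $1-o(1)$.
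Thus $\strseq{A}^\sigma$ is $\FO$-convergent by Fact~\ref{fact:gaifman}.

Suppose that $\str{B}_n^\sigma\cong\str{A}_n^\sigma$.
The isomorphism preserves the auxiliary vertices, which are the last entries of the subedges.
So we may assume that $\str{B}_n$ has the same vertices and $L$-edges as $\str{A}_n$, and the same multiset of entries in each position of $R$.
Positions $i$ and $j$ of the $R$-edges of $\str{B}_n$ then define a bijection from $X$ to $Y$.
This gives a linear order on $X$, defined in $\str{B}_n$ by a formula independent of $n$.

Consider the sentence saying that, for some vertex $v$, the set $\{x\in X:E(x,v)\}$ contains the first element of $X$, omits the last, and contains exactly one of any two consecutive elements.
It holds in $\str{B}_n$ exactly when $n$ is even.
\end{proof}

\section{Conclusions and future work}

With the internal vertices marked, convergence under gadget construction is now described exactly, for each number of free variables and for arbitrary base structures.
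For the unmarked structures, we have not given a characterization in full generality.
Theorem~\ref{thm:obstacle} shows that the parameters in Theorem~\ref{thm:main} cannot suffice for one.

That obstacle relies on copies of the gadget that are already present in the base structure.
It is therefore natural to look at constructions in which all the edges are replaced.
Theorem~\ref{thm:subdivision} treats paths substituted for the edges of a simple graph.

\begin{question}
For which fixed gadgets $\str{G}$ does $\FO$-convergence of $\strseq{A}*\str{G}$ imply that of $\strseq{A}\mk\str{G}$ for all sequences $\strseq{A}$ with no $L$-edges?
\end{question}

\end{document}
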